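\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\nn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Stable Asymmetric Water Waves]{Stable Asymmetric Periodic Water Waves in Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic water waves without an axis of reflection have recently been shown to exist, and their stability was left open. We construct asymmetric periodic capillary-gravity waves in finite depth that are nonlinearly stable for the two-dimensional free-boundary Euler equations. Stability holds against perturbations of every multiple of the period, modulo a slowly varying phase, with constants independent of the multiple. The perturbed surface need not be a graph, and no bound on higher norms of the solution is assumed. The vorticity is a smooth increasing function of the stream function. The new ingredient is a pinning mechanism. A small change of the vorticity function fixes the depths of individual cells of closed streamlines, which both breaks the symmetry and suppresses the long-wave instability.
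\end{abstract}

\keywords{Water waves, asymmetric traveling waves, nonlinear stability, subharmonic perturbations}
\subjclass[2020]{Primary 76B15; Secondary 35R35, 76B45, 76E30}
\maketitle

\section{Introduction}

Whether a periodic traveling water wave must have an axis of reflection is an old question; see \cite{Constantin}. Waves without such an axis were computed in \cite{Zufiria1,Zufiria2,GWV}. Wang, Yan and Zhou \cite{WYZ} recently constructed them, with and without surface tension, by placing three concentrated vortices beneath the surface. They left the stability of their waves open. A wave can be observed only if it survives small disturbances, so it is natural to ask whether any asymmetric wave is stable.

For a wave train, disturbances with the period of the wave are not the only relevant ones. The Benjamin--Feir instability is caused by much longer disturbances. One therefore wants stability on every multiple of the period, with constants that do not deteriorate as the multiple grows.

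In this paper, we construct asymmetric capillary-gravity waves with this property. We know of no earlier nonlinear stability theorem for an asymmetric water wave. Even for symmetric capillary-gravity waves, we know of no earlier theorem giving nonlinear stability on all multiples of the period.

\subsection*{Formulation of the water-wave problem}

A \emph{state of period $T$} is a pair $(S,\uu)$. Here $S\subset\{y>0\}$ is a smooth connected embedded curve, invariant under $x\mapsto x+T$, and $\Omega$ is the region between $S$ and the bottom $\{y=0\}$. The velocity $\uu=(u_1,u_2)$ is smooth on $\overline\Omega$, $T$-periodic and divergence free, and $u_2=0$ on the bottom. We write $\nn$ for the outward normal of $S$, $\kappa$ for its curvature, and $\omega=\partial_yu_1-\partial_xu_2$. States evolve by
\begin{equation}\label{euler}
\begin{cases}
\partial_t\uu+(\uu\cdot\nabla)\uu+\nabla P+g\boldsymbol e_2=0&\text{in }\Omega(t),\\
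P=\sigma\kappa&\text{on }S(t),\\
\text{$S(t)$ has normal velocity $\uu\cdot\nn$,}
\end{cases}
\end{equation}
where $g\ge0$ is gravity and $\sigma>0$ is the surface tension. For local well-posedness, see \cite{CoutandShkoller}.

A traveling wave is stationary in a moving frame. We look for it in the form $S=\{y=h(x)\}$, $\uu=\nabla^\perp\psi=(\psi_y,-\psi_x)$, where
\begin{equation}\label{steady}
\begin{cases}
\Delta\psi=G'(\psi)\quad\text{in }0<y<h(x),\\
\psi=\psi_B\ \text{ on }y=0,\qquad \psi=\psi_S\ \text{ on }S,\\
\frac12|\nabla\psi|^2+gh+\sigma\kappa=R\quad\text{on }S.
\end{cases}
\end{equation}
Here $\psi_B,\psi_S,R$ are constants, $\kappa=-h''(1+h'^2)^{-3/2}$, and $G(\psi_S)=0$. The pressure is $P=R+G(\psi)-\frac12|\nabla\psi|^2-gy$. The wave is \emph{asymmetric} if no translate of $h$ is even.

Let $(h_*,\psi_*)$ be a smooth solution of period $L$. Extend $\psi_*$ above the surface as an $L$-periodic function with bounded derivatives, and put $\uu_*=\nabla^\perp\psi_*$ and $\omega_*=G'(\psi_*)$. Let $T=ML$ with $M\in\mathbb N$. A \emph{phase} is a $T$-periodic function $\tau\in H^3$ with $|\tau'|\le\frac12$. It defines a modulated wave by
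\[
h_\tau(X+\tau(X))=h_*(X),\qquad
(\psi_\tau,\uu_\tau,\omega_\tau)(X+\tau(X),y)=(\psi_*,\uu_*,\omega_*)(X,y).
\]
Let $\nn_\tau(x)$ be the upward normal to the graph of $h_\tau$. The squared distance from a state to the wave is measured by
\begin{equation}\label{dist}
\begin{aligned}
\cE_\tau(S)&=\|\tau'\|_{H^2}^2+\int_S\bigl(|y-h_\tau(x)|^2+|\nn-\nn_\tau(x)|^2\bigr)\,ds,\\
\cE(S,\uu)&=\inf_\tau\Bigl[\cE_\tau(S)+\int_\Omega\bigl(|\uu-\uu_\tau|^2+|\omega-\omega_\tau|^2\bigr)\Bigr],
\end{aligned}
\end{equation}
with integrals over one period $T$.

\subsection*{Background and related work}

Under suitable monotonicity assumptions, steady waves with vorticity are symmetric \cite{CEW}. Besides \cite{WYZ}, asymmetric periodic waves have been constructed for the capillary-gravity Whitham equation \cite{MS}. Symmetric waves with two resonant modes on flows with affine vorticity were found in \cite{EEW}. We use a background flow of that type.

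The instability predicted by Benjamin and Feir \cite{BF} was proved at the linear level in \cite{BM,NS,BMV} and at the nonlinear level in \cite{ChenSu}. With surface tension, spectral stability and instability of small periodic waves are studied in \cite{HurYang,SunWahlen}. Nonlinear stability is known for certain solitary capillary-gravity waves \cite{Mielke,Buffoni,VWW}, usually on the condition that a higher norm of the solution stays bounded.

Arnold's energy--Casimir method \cite{Arnold} underlies the variational formulations in \cite{CSS,BurtonToland}. It gave formal and linear stability results in \cite{CS}, while \cite{HurLin} explains why pure-gravity waves are expected to be saddle points. The closest earlier stability result is that of Buffoni and Burton \cite{BB}. They minimize an energy that includes a bending term over rearrangements of the vorticity, and obtain a weak form of stability for the set of minimizers under perturbations of the same period. For integrable models, subharmonic stability is proved in \cite{GP}, and stability under localized perturbations in \cite{BdR}. We take the idea of measuring distance modulo a spatial phase from that literature; see \cite{Rodrigues,BdR}.

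\subsection*{Main result}

\begin{theorem}\label{main}
Let $g\ge0$, $\sigma>0$ and $d>0$. For every sufficiently large $L$, there are a function $G\in C^\infty(\R)$ with $\frac12\le G''\le\frac32$ and a smooth solution $(h_*,\psi_*)$ of \eqref{steady}, with minimal period $L$ and $h_*=d+O(L^{-7/4})$, such that the following hold.
\begin{enumerate}
\item[(i)] The wave is asymmetric.
\item[(ii)] There are $\delta_0,C>0$, independent of $M\in\mathbb N$, such that every smooth solution of \eqref{euler} of period $ML$ with $\cE(S(0),\uu(0))\le\delta_0$ satisfies
\[
\cE(S(t),\uu(t))\le C\,\cE(S(0),\uu(0))
\]
for as long as it exists.
\item[(iii)] For such a solution, $S(t)$ never has a vertical axis of reflection.
\end{enumerate}
\end{theorem}

For fixed $M$, Poincar\'e's inequality allows $\tau$ to be replaced by its mean, and (ii) becomes orbital stability in the usual sense. The perturbation may change the area, the circulation and the distribution of vorticity, and the surface may overturn on small scales. The theorem does not assert that smooth solutions exist for all time.

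To prove Theorem~\ref{main}, we make the wave a local minimizer of Arnold's functional on every multiple of the period. At a shear flow, the second variation has a symbol $D(k)$ that is strictly convex in $k^2$. We arrange that it vanishes at two adjacent multiples $k_1,k_2$ of $2\pi/L$, so that the kernel contains beat patterns. Two difficulties arise. The position of the envelope relative to the crests decides the symmetry, but it is not determined at the first orders of an expansion in the amplitude. Moreover, $D<0$ between $k_1$ and $k_2$, so long perturbations lower the energy.

We overcome both difficulties with a critical layer. Beneath each crest there is a cell of closed streamlines, and the value of $\psi$ at its center records the local amplitude. For a suitable asymmetric beat, these values are distinct. By changing $G$ in a narrow interval around each of them, we attach a restoring force to each cell separately. The resulting mechanism resembles the pinning of fronts by an underlying pattern \cite{Pomeau}. It fixes the envelope in an asymmetric position and leaves only phase modulations, whose energy is positive.

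The function $G$ is designed for the wave and depends on $L$. Surface tension is essential, since $D(k)\to-\infty$ when $\sigma=0$. We make no claim about the stability of the particular waves in \cite{WYZ}.

The paper is organized as follows. Section~2 describes the construction, and Section~3 estimates the approximate solution. Section~4 treats the linearized operator for all Floquet exponents. We solve the nonlinear problem in Section~5 and prove stability in Section~6. Appendix~A shows that the limiting quadratic form is positive. Appendix~B approximates a general free surface by a graph.

\section{Outline of the construction}

\subsection{The variational formulation}

Let $\frac12\le G''\le\frac32$. Call a periodic function $\varphi\in H^1(\Omega)$ \emph{admissible} if it equals $\psi_B$ on the bottom and $\psi_S$ on $S$. With integrals over one period, set
\begin{equation}\label{J}
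\cJ(\Omega,\varphi)=\sigma|S|+\int_\Omega\Bigl(gy-R-\tfrac12|\nabla\varphi|^2-G(\varphi)\Bigr).
\end{equation}
Suppose that $S$ is the graph of $d+\eta$, where $\eta\in C^{2,1/2}$ is small and $L$-periodic. Then $\cJ$ has a unique admissible maximizer $\psi$, which solves the first two lines of \eqref{steady}. By Hadamard's formula, the gradient of $J(\eta)=\cJ(\Omega,\psi)$ is
\[
\cF(\eta)=\sigma\kappa+g(d+\eta)-R+\tfrac12|\nabla\psi|^2\big|_S .
\]
Thus \eqref{steady} is equivalent to $\cF(\eta)=0$.

The variation of $\psi$ in a direction $\zeta$ is the solution of
\begin{equation}\label{phi}
\Delta\phi=G''(\psi)\phi,\qquad \phi=-\psi_y\zeta\ \text{ on }S,\qquad\phi=0\ \text{ on }y=0.
\end{equation}
Hence
\begin{equation}\label{Fprime}
\cF'(\eta)\zeta=-\sigma\Bigl(\frac{\zeta'}{(1+\eta'^2)^{3/2}}\Bigr)'+(g+\nabla\psi\cdot\nabla\psi_y)\zeta+\nabla\psi\cdot\nabla\phi .
\end{equation}
Since $\nabla\psi=\psi_y(-\eta',1)$ on $S$, the second variation per unit length is
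\begin{equation}\label{Q}
Q_\eta(\zeta)=\frac1L\int_0^L\Bigl(\frac{\sigma|\zeta'|^2}{(1+\eta'^2)^{3/2}}+(g+\nabla\psi\cdot\nabla\psi_y)|\zeta|^2\Bigr)
-\frac1L\int_\Omega\bigl(|\nabla\phi|^2+G''(\psi)|\phi|^2\bigr).
\end{equation}
For $\mu\in\R$ and complex $L$-periodic $\zeta$, put $Q_{\eta,\mu}(\zeta)=Q_\eta(e^{i\mu x}\zeta)$, where $e^{-i\mu x}\phi$ is required to be $L$-periodic. Theorem~\ref{main} will be deduced from the following result.

\begin{theorem}\label{th2}
For every sufficiently large $L$, one can choose $G,R,\psi_B,\psi_S$ so that $\cF$ has a smooth asymmetric zero $\eta_*$, with minimal period $L$ and $\|\eta_*\|_{C^1}=O(L^{-7/4})$, having the following property. There is $c_L>0$ such that, for each $|\mu|\le\pi/L$ and each $L$-periodic $\zeta\in H^1$, some $z\in\mathbb C$ satisfies
\begin{equation}\label{bloch}
Q_{\eta_*,\mu}(\zeta)\ge c_L\bigl(\mu^2|z|^2+\|\zeta-z\eta_*'\|_{H^1}^2\bigr).
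\end{equation}
\end{theorem}

We put $\ep=2\pi/L$. In Sections 2--5, the constants $c,C$ do not depend on $\ep$, and $o(1)$ refers to $\ep\to0$. In these sections, squared $L^2$ and $H^1$ norms are integrals over one period divided by $L$.

\subsection{The background flow}

Let $m(k)=\sqrt{1+k^2}\coth(d\sqrt{1+k^2})$. As $k\to\infty$, we have $m(k)=k+O(k^{-1})$ and $m'(k)=1+O(k^{-2})$. We can therefore fix $k_0>0$ with
\begin{equation}\label{k0}
m(k_0)-\frac{(g+\sigma k_0^2)\,m'(k_0)}{2\sigma k_0}>\coth d .
\end{equation}
Put $n=\lfloor k_0/\ep\rfloor$, $k_1=n\ep$ and $k_2=(n+1)\ep$. Define $U>0$, $y_0$ and $\gamma$ by
\[
U^2=\sigma\frac{k_2^2-k_1^2}{m(k_2)-m(k_1)},\qquad
\coth(d-y_0)=m(k_1)-\frac{g+\sigma k_1^2}{U^2},\qquad
\gamma=\frac U{\sinh(d-y_0)} .
\]
By \eqref{k0}, these numbers converge as $\ep\to0$, with $y_0$ tending to a point of $(0,d)$ and $U,\gamma$ to positive limits. The background flow is
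\[
\psi_0(y)=\gamma\bigl(\cosh(y-y_0)-1\bigr).
\]
We set $\psi_B=\psi_0(0)$, $\psi_S=\psi_0(d)$, $R=gd+U^2/2$ and $G_0(t)=\int_{\psi_S}^t(\gamma+s)\,ds$. Then $(d,\psi_0)$ solves \eqref{steady} with $G=G_0$. By \eqref{Q}, its second variation has the symbol
\[
D(k)=\sigma k^2+g+U^2\bigl(\coth(d-y_0)-m(k)\bigr),
\]
and $D(k_1)=D(k_2)=0$.

The expansion $s\coth(ds)=\frac1d+\frac2d\sum_{j\ge1}s^2/(s^2+(j\pi/d)^2)$ shows that $D$, as a function of $k^2$, has a positive second derivative. Also $D(k)\sim\sigma k^2$ at infinity. Therefore
\begin{equation}\label{factor}
D(k)=\Lambda(k)(|k|-k_1)(|k|-k_2),\qquad c\le\Lambda\le C,\qquad |D''|\le C.
\end{equation}
Near $k_0$, the derivatives of $\Lambda$ are uniformly bounded, and $\Lambda(k_0)\to\Lambda_0>0$.

For the background flow, the solution of \eqref{phi} has the trace $-\mathsf p\zeta$ on $y=y_0$. Here $\mathsf p$ is the Fourier multiplier with symbol
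\[
p(k)=U\,\frac{\sinh(y_0\sqrt{1+k^2})}{\sinh(d\sqrt{1+k^2})}.
\]

\subsection{The beat and the vorticity function}

The leading term of the surface will be $a\eta_1$, where
\begin{equation}\label{eta1}
a=\ep^{7/4},\qquad \eta_1=\frac{\sin k_1x}{p(k_1)}+\frac{\sin k_2x}{2p(k_2)} .
\end{equation}
Let $\phi_1$ solve \eqref{phi} for the background flow with $\zeta=\eta_1$. Put
\[
k_c=\tfrac12(k_1+k_2),\qquad A(\xi)=e^{-i\xi/2}+\tfrac12e^{i\xi/2},\qquad
\Theta(x)=k_1x+\arg\bigl(1+\tfrac12e^{i\ep x}\bigr).
\]
Then $|A|^2=\frac54+\cos\xi$, and
\[
A(\ep x)e^{ik_cx}=|A(\ep x)|e^{i\Theta(x)},\qquad \phi_1(x,y_0)=-|A(\ep x)|\sin\Theta(x).
\]
The function $\Theta$ is odd, and $\Theta'=k_0+O(\ep)$. For $j\in\Z$, define
\[
\Theta(x_j)=\tfrac\pi2+2\pi j,\qquad \xi_j=\ep x_j,\qquad t_j=-a|A(\xi_j)| .
\]
There are $n$ points $x_j$ in each period. Let
\[
I=\bigl\{\tfrac1{10}\le|\xi|\le\pi-\tfrac1{10}\bigr\},\qquad \mathcal I=\{j:\xi_j\in I\}.
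\]

For $|x_j|\le L/2$, the numbers $|\Theta(x_j)|$ are distinct points of $\frac\pi2+\pi\Z$. Hence the corresponding $|\xi_j|$ are at least $c\ep$ apart. The function $|A|$ is even, decreasing on $[0,\pi]$, and has no critical point in $(0,\pi)$. So there is $c_0>0$ such that
\begin{equation}\label{sep}
|t_i-t_j|\ge3\delta\quad\text{for }j\in\mathcal I,\ i\not\equiv j\ (\mathrm{mod}\ n),\qquad\text{where }\delta=c_0a\ep .
\end{equation}

Fix $v\in C_c^\infty(-1,1)$ with $v(s)=s^2/2$ for $|s|\le\frac12$. We define
\begin{equation}\label{G}
G=G_0+V',\qquad V(t)=\theta\delta^3\sum_{j\in\mathcal I}v\Bigl(\frac{t-t_j}\delta\Bigr),\qquad\theta=\frac{K\ep^2\sqrt a}\delta .
\end{equation}
The constant $K$ is independent of $\ep$ and is chosen in Appendix~A. We will often use
\begin{equation}\label{orders}
|V^{(i)}|\le C\theta\delta^{3-i},\quad \delta\simeq\ep^{11/4},\quad\theta\simeq\ep^{1/8},\quad\theta\sqrt a\simeq\ep,\quad\theta\sqrt\delta\simeq\ep^{3/2}.
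\end{equation}
In particular $G''=1+O(\ep^{1/8})$. The support of $V$ lies in $[-2a,-a/3]$, so $G(\psi_S)=0$.

\begin{remark}
The exponent in \eqref{eta1} meets two requirements. We need $a\gg\ep^2$ for the change in $G''$ to be small. We need $a\ll\ep^{3/2}$ for the cubic terms of the equations to move the cells by less than $\delta$.
\end{remark}

\section{Estimates of the approximate solutions}

Let $\cB$ be the set of $L$-periodic $\eta$ with $\|\eta-a\eta_1\|_{C^{2,1/2}}\le\ep^3$. For $\eta\in\cB$, let $\psi$ and $\psi^0$ be the maximizers in \eqref{J} for $G$ and for $G_0$. Let $\cF^0$ be the map $\cF$ for $G_0$.

After the change of variable $y=s(d+\eta(x))$, Schauder theory shows that $\psi^0$ depends smoothly on small $\eta\in C^{2,1/2}(\R)$. Periodicity plays no role here, so the bounds are independent of $L$. Fix a narrow strip $\Sigma$ around $y=y_0$, away from the boundary. Since $\psi^0-\psi_0-a\phi_1$ solves $\Delta w=w$, interior estimates give
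\begin{equation}\label{psi0}
\psi^0=\psi_0+a\phi_1+O\bigl(a^2+\|\eta-a\eta_1\|_{C^{2,1/2}}\bigr)\quad\text{in every }C^N(\Sigma).
\end{equation}
Moreover, $\psi^0\ge\psi_0-Ca$ in $\Omega$. Thus $\psi^0>a$ outside a thin strip $\Sigma_a=\{|y-y_0|\le C\sqrt a\}$.

\begin{lemma}\label{cells}
Let $\eta\in\cB$. The set $\{\psi^0\le-a/4\}$ is a disjoint union of topological discs $E_j\subset\Sigma_a$, $j\in\Z$, of bounded diameter. Each contains exactly one critical point $O_j=(x_j,y_0)+o(1)$. It is a nondegenerate minimum, and
\begin{gather}
\psi^0(O_j)=t_j+O\bigl(a^2+\|\eta-a\eta_1\|_{C^{2,1/2}}\bigr),\label{value}\\
b_j:=\frac{2\pi}{\sqrt{\det\nabla^2\psi^0(O_j)}}=\frac{2\pi+o(1)}{k_0\sqrt{\gamma a|A(\xi_j)|}} .\label{bj}
\end{gather}
For $i=1,2$ and smooth $w$,
\begin{equation}\label{cellint}
\int_{E_j}V^{(i+1)}(\psi^0)\,w=-b_jV^{(i)}(\psi^0(O_j))\,w(O_j)+O(\ep^3\delta^{2-i})\|w\|_{C^6(E_j)} .
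\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psi0}, for bounded $Y$ and in every $C^N$,
\[
\frac{\psi^0(x,y_0+\sqrt aY)}a=\frac\gamma2Y^2-|A(\ep x)|\sin\Theta(x)+\sqrt a\,Y\partial_y\phi_1(x,y_0)
+O\Bigl(a+\frac{\|\eta-a\eta_1\|_{C^{2,1/2}}}a\Bigr).
\]
At bounded distance from $x_j$, this equals $\frac\gamma2Y^2-|A(\xi_j)|\cos k_0(x-x_j)+o(1)$. As $\frac12\le|A|\le\frac32$, the description of $E_j$ and \eqref{bj} follow. The third term changes the minimum by $O(a)$. The minimum of the second term near $x_j$ is $-|A(\xi_j)|+O(\ep^2)$. Since $\ep^2\le a$, we obtain \eqref{value}.

For $t_*=\psi^0(O_j)<t\le-a/4$, let
\[
\varrho(t)=\frac d{dt}\int_{E_j\cap\{\psi^0<t\}}w .
\]
Use Morse coordinates for the rescaled function near its minimum, and the coarea formula elsewhere. The average of a smooth function over a circle of radius $r$ is a smooth function of $r^2$. Hence $\varrho$ is $C^2$ up to $t_*$, with
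\[
\varrho(t_*)=b_jw(O_j),\qquad |\varrho^{(l)}|\le Ca^{-1/2-l}\|w\|_{C^6(E_j)}\quad(l\le2).
\]
Two integrations by parts give
\[
\int_{t_*}^{-a/4}V^{(i+1)}\varrho\,dt=-V^{(i)}(t_*)\varrho(t_*)+V^{(i-1)}(t_*)\varrho'(t_*)+\int_{t_*}^{-a/4}V^{(i-1)}\varrho''\,dt .
\]
The last two terms are at most $C\theta\delta^{4-i}a^{-3/2}\|w\|_{C^6(E_j)}$, and $\theta\delta^2a^{-3/2}\simeq\ep^3$.
\end{proof}

\begin{lemma}\label{osc}
Let $\eta\in\cB$, $\chi=\psi-\psi^0$ and $i=1,2$. Then
\begin{gather}
\Bigl|\int_0^yV^{(i+1)}(\psi^0(x,s))\,ds\Bigr|\le C\ep^{3/2}\delta^{2-i},\label{vdc}\\
\|\chi\|_{L^\infty}\le C\ep^{3/2}\delta,\qquad
|V^{(i+1)}(\psi)-V^{(i+1)}(\psi^0)|\le C\theta\ep^{3/2}\delta^{2-i}\,1_{\Sigma_a}.\label{chi}
\end{gather}
Near $S$, the bound for $\chi$ also holds in $C^{2,1/2}$.
\end{lemma}

\begin{proof}
We use van der Corput's argument. In $\Sigma_a$ we have $\psi^0_{yy}\ge\gamma/2$. So on each vertical line, $\{|\psi^0_y|\le\sqrt\delta\}$ is an interval of length at most $C\sqrt\delta$. On the two remaining intervals, $1/\psi^0_y$ is monotone and bounded by $\delta^{-1/2}$, and we integrate by parts. The integral in \eqref{vdc} is therefore at most
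\[
C\sqrt\delta\,\|V^{(i+1)}\|_\infty+C\delta^{-1/2}\|V^{(i)}\|_\infty\le C\theta\sqrt\delta\,\delta^{2-i}.
\]

The function $\chi$ vanishes on $\partial\Omega$ and solves
\begin{equation}\label{chieq}
(\Delta-1)\chi=V''(\psi)=V''(\psi^0)+O(\theta)\chi .
\end{equation}
By \eqref{vdc}, $V''(\psi^0)$ is the $y$-derivative of a function bounded by $C\ep^{3/2}\delta$. The Green function of $1-\Delta$ in $\Omega$ and its gradient have $L^1$ norms bounded independently of $L$. Thus $\|\chi\|_\infty\le C\ep^{3/2}\delta+C\theta\|\chi\|_\infty$, which proves the first bound in \eqref{chi}. The second follows from \eqref{orders}. Near $S$ we have $\Delta\chi=\chi$, and the Schauder estimate applies.
\end{proof}

\begin{proposition}\label{approx}
There is an $L$-periodic $\eta_2$ with $\|\eta_2\|_{C^{2,1/2}}\le C$ such that $\bar\eta=a\eta_1+a^2\eta_2$ satisfies
\[
\|\cF(\bar\eta)\|_{C^{1/2}}\le C\ep^{21/4}.
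\]
\end{proposition}

\begin{proof}
We have $\cF^0(0)=0$ and $(\cF^0)'(0)\eta_1=0$. By translation invariance, $(\cF^0)''(0)(\eta_1,\eta_1)$ is a trigonometric polynomial with bounded coefficients and frequencies
\[
0,\quad\pm\ep,\quad\pm2k_1,\quad\pm2k_2,\quad\pm(k_1+k_2).
\]
At these frequencies $D\ge c$, by \eqref{factor}. We can therefore choose $\eta_2$ to cancel the quadratic term. Then $\cF^0(\bar\eta)=O(a^3)=O(\ep^{21/4})$.

It remains to show that $\chi=O(\ep^{21/4})$ near $S$, since the Schauder estimate then controls $\cF-\cF^0$. Represent $\chi$ at a point $(x,y)$ near $S$ by \eqref{chieq} and the Green function of the whole unbounded domain. On $E_j$, the Green function and its derivatives are $O(e^{-c|x-x_j|})$.

By \eqref{chi}, replacing $V''(\psi)$ with $V''(\psi^0)$ causes an error $O(\theta\sqrt a\,\ep^{3/2}\delta)=O(\ep^{21/4})$. Now apply \eqref{cellint} with $i=1$. For $\eta=\bar\eta$, \eqref{value} gives $\psi^0(O_j)=t_j+O(a^2)$. By \eqref{sep}, $V'(t_j)=0$ for every $j$. Hence
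\[
b_j|V'(\psi^0(O_j))|\le Ca^{-1/2}\theta\delta a^2\le C\ep^{11/2}.
\]
The remainder in \eqref{cellint} is $O(\ep^3\delta)=O(\ep^{23/4})$. Summing over $j$ completes the proof.
\end{proof}

\section{The linear problem}

For $\zeta=\sum_lz_le^{il\ep x}$, define
\[
\|\zeta\|_*^2=\sum_lW_l|z_l|^2,\qquad W_l=D(l\ep)+\ep^2 .
\]
By \eqref{factor}, $W_l\simeq\ep^2(1+(|l|-n)^2)$. Consequently
\begin{gather}
\|\zeta\|_{L^\infty}+\|\zeta\|_{H^1}\le C\ep^{-1}\|\zeta\|_*,\label{emb}\\
\|\zeta\|_{H^1}\le C\bigl(1+(N\ep)^{-1}\bigr)\|\zeta\|_*\quad\text{if }z_l=0\text{ for }\bigl||l|-n\bigr|\le N.\label{far}
\end{gather}

\subsection{Expansion of the second variation}

Write
\[
Q_{\eta,\mu}(\zeta)=\sum_lD(l\ep+\mu)|z_l|^2+\mathcal R_\mu(\zeta),\qquad
\Pi(\zeta)=\frac{2\pi K}{k_0L}\sum_{j\in\mathcal I}\frac{|\mathsf p\zeta(x_j)|^2}{\sqrt{\gamma|A(\xi_j)|}} .
\]
Since $\mathsf p$ is smoothing, $0\le\Pi(\zeta)\le C\|\zeta\|_{L^2}^2$.

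\begin{lemma}\label{expand}
Uniformly for $\eta\in\cB$,
\begin{gather}
|\partial_\mu^i\mathcal R_\mu(\zeta)|\le C\ep^{3/2}\|\zeta\|_{H^1}^2\qquad(|\mu|\le\tfrac18,\ i\le2),\label{Rmu}\\
\mathcal R_0(\zeta)=\ep^2\Pi(\zeta)+o(1)\|\zeta\|_*^2 .\label{R0}
\end{gather}
\end{lemma}

\begin{proof}
Let $Q^0_{\eta,\mu}$ and $\phi^0$ be the analogues of $Q_{\eta,\mu}$ and $\phi$ for $G_0$. Conjugation by $e^{i\mu x}$ turns the last integral in \eqref{Q} into a sesquilinear form that is polynomial in $\mu$. This form is coercive for complex $|\mu|\le\frac14$. By the Lax--Milgram theorem, $Q_{\eta,\mu}$ and $Q^0_{\eta,\mu}$ extend holomorphically to this disc as bounded forms on $H^1$. Error terms in this proof are measured in the norm of such forms.

After flattening the domain, the coefficients of $Q^0_{\eta,\mu}$ depend smoothly on $\eta$. Hence
\begin{equation}\label{Q0}
Q^0_{\eta,\mu}=Q^0_{0,\mu}+a\mathcal T_\mu+O(\ep^3),
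\end{equation}
where $\mathcal T_\mu$ is the derivative in the direction $\eta_1$ and is bounded.

Integration by parts in $y$ with \eqref{vdc}, together with \eqref{chi} and the trace inequality on horizontal lines, gives
\begin{equation}\label{form}
\begin{aligned}
\Bigl|\frac1L\int_\Omega V'''(\psi^0)f_1\bar f_2\Bigr|&\le C\ep^{3/2}\|f_1\|_{H^1}\|f_2\|_{H^1},\\
\Bigl|\frac1L\int_\Omega\bigl(V'''(\psi)-V'''(\psi^0)\bigr)f_1\bar f_2\Bigr|&\le C\ep^{5/2}\|f_1\|_{H^1}\|f_2\|_{H^1}.
\end{aligned}
\end{equation}
By Lemma~\ref{osc}, replacing $\psi$ with $\psi^0$ in the boundary terms of \eqref{phi} and \eqref{Q} costs only $O(\ep^{17/4})$. It follows that $\|\phi-\phi^0\|_{H^1}\le C\ep^{3/2}\|\zeta\|_{H^1}$ and $Q_{\eta,\mu}-Q^0_{\eta,\mu}=O(\ep^{3/2})$. With \eqref{Q0} and Cauchy's estimates, this proves \eqref{Rmu}.

Now let $\mu=0$. The function $\phi^0$ minimizes the last integral in \eqref{Q} for $G_0$ with the given boundary values. So $\phi-\phi^0$ contributes only at second order, and
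\[
Q_\eta(\zeta)-Q^0_\eta(\zeta)=-\frac1L\int_\Omega V'''(\psi^0)|\phi^0|^2+O(\ep^{5/2})\|\zeta\|_{H^1}^2 .
\]
Apply \eqref{cellint} with $i=2$ and $w=|\phi^0|^2$. Interior estimates give
\[
\frac1L\sum_j\|\phi^0\|_{C^6(E_j)}^2\le C\|\zeta\|_{H^1}^2,\qquad
\frac1L\sum_j|\phi^0(O_j)+\mathsf p\zeta(x_j)|^2=o(1)\|\zeta\|_{H^1}^2,
\]
with sums over one period. Since $\ep^3=o(\delta)$, \eqref{value} and \eqref{sep} show that $V''(\psi^0(O_j))$ equals $\theta\delta$ for $j\in\mathcal I$ and vanishes at the other cells of this period. Using \eqref{bj}, \eqref{G} and \eqref{emb}, we find
\[
Q_\eta(\zeta)-Q^0_\eta(\zeta)=\ep^2\Pi(\zeta)+o(1)\|\zeta\|_*^2 .
\]

Finally, by translation invariance, $\mathcal T_0$ couples the modes $l$ and $l'$ only when $|l-l'|\in\{n,n+1\}$. This cannot happen if $|l|$ and $|l'|$ are both within $n/4$ of $n$. By \eqref{emb} and \eqref{far},
\[
|a\mathcal T_0(\zeta)|\le Ca\ep^{-1}\|\zeta\|_*^2=o(1)\|\zeta\|_*^2 .
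\]
Together with \eqref{Q0}, this proves \eqref{R0}.
\end{proof}

\subsection{Positivity for all Floquet exponents}

\begin{proposition}\label{positive}
Let $\ep$ be small and $\eta\in\cB$.
\begin{enumerate}
\item[(i)] If $\zeta$ is $L^2$-orthogonal to $\eta_1'$, then $Q_\eta(\zeta)\ge c\|\zeta\|_*^2$.
\item[(ii)] Suppose that $\eta$ is smooth and $\cF(\eta)=0$. Let $z\eta'$ be the $*$-orthogonal projection of $\zeta$ onto $\eta'$. Then, for $|\nu|\le\frac12$,
\[
Q_{\eta,\ep\nu}(\zeta)\ge c\bigl(\nu^2\|\zeta\|_*^2+\|\zeta-z\eta'\|_*^2\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assign the coordinate $\sqrt{W_l}\,z_l$ to the position $j=|l|-n$ in a first copy of $\ell^2(\Z)$ if $l\ge0$, and in a second copy if $l<0$. This embeds the space with norm $\|\cdot\|_*$ isometrically in $\ell^2(\Z)^2$. Let $\mathcal Q_\ep(\nu)$ be the operator of the form $Q_{\eta,\ep\nu}$, extended by the identity on the unused coordinates.

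We claim that $\mathcal Q_\ep$ converges in operator norm, with two derivatives in $\nu$ and uniformly for $\eta\in\cB$. The operator $\mathcal Q_\ep(\nu)-1$ is the sum of $\mathcal R_{\ep\nu}$ and a diagonal operator with entries
\[
\frac{D(\ep(l+\nu))-W_l}{W_l}.
\]
By \eqref{factor}, these entries and their first two $\nu$-derivatives are $O((1+|j|)^{-1})$. For fixed $j$, they converge in $C^2$.

By \eqref{Rmu} and \eqref{emb}, the first two $\nu$-derivatives of $\mathcal R_{\ep\nu}$ have norm $O(\ep^{1/2})$. So, by \eqref{R0}, we may replace $\mathcal R_{\ep\nu}$ with $\ep^2\Pi$. By \eqref{far}, the modes $|j|>N$ contribute $O(N^{-1}+\ep)$ to $\ep^2\Pi$. On the finitely many remaining modes, $\Pi$ is a convergent Riemann sum. This proves the claim. The limit $\mathcal Q_0(\nu)$ is the identity plus a compact operator.

To identify it, take finitely many modes and write, with $\xi=\ep x$,
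\[
e^{i\ep\nu x}\zeta=\frac1{2i}\bigl(B_+(\xi)e^{ik_cx}-B_-(\xi)e^{-ik_cx}\bigr),\qquad B_+=A(\alpha+i\beta),\quad B_-=\bar A(\alpha-i\beta).
\]
The complex functions $\alpha,\beta$ are multiplied by $e^{2\pi i\nu}$ under $\xi\mapsto\xi+2\pi$. Since $A(\xi_j)e^{ik_cx_j}=i|A(\xi_j)|$, we have $|\zeta(x_j)|=|A\alpha|(\xi_j)$. Therefore $\ep^{-2}Q_{\eta,\ep\nu}(\zeta)$ converges to
\begin{equation}\label{q}
q(\alpha,\beta)=\frac{\Lambda_0}{8\pi}\sum_\pm\int_{-\pi}^\pi\Bigl(|B_\pm'|^2-\frac14|B_\pm|^2\Bigr)d\xi+\frac{K_0}{2\pi}\int_I|A|^{3/2}|\alpha|^2\,d\xi,
\end{equation}
where $K_0=K\lim_{\ep\to0}p(k_0)^2\gamma^{-1/2}$. The limit of $\ep^{-1}\|\zeta\|_*$ is equivalent to the $H^1$ norm of $(\alpha,\beta)$.

By Lemma~\ref{envelope}, $\mathcal Q_0(\nu)\ge c\nu^2$, and the kernel of $\mathcal Q_0(0)$ is spanned by $(\alpha,\beta)=(0,1)$. This vector is the limiting direction of $\eta_1'$. The weight $W_l$ equals $\ep^2$ on all the modes of $\eta_1'$, so $L^2$-orthogonality to $\eta_1'$ is the same as $*$-orthogonality. Norm convergence now gives (i).

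For (ii), fix a small $\nu_0>0$ independent of $\ep$. For $|\nu|\le\nu_0$, the operator $\mathcal Q_\ep(\nu)$ has a simple lowest eigenvalue $\lambda_\ep(\nu)$, and the rest of its spectrum lies above a positive constant. Moreover $\lambda_\ep\to\lambda_0$ in $C^2$. We have $\lambda_0(0)=0$ and $\lambda_0(\nu)\ge c\nu^2$, so $\lambda_0''(0)>0$. Decreasing $\nu_0$, we obtain $\lambda_\ep''\ge c$ on $[-\nu_0,\nu_0]$.

Translation invariance gives $\cF'(\eta)\eta'=0$, so $\lambda_\ep(0)=0$. Complex conjugation shows that $\lambda_\ep$ is even. Hence $\lambda_\ep(\nu)\ge c\nu^2$. The spectral projection for $\lambda_\ep(\nu)$ differs by $O(|\nu|)$ from the projection onto $\eta'$. This proves (ii) for $|\nu|\le\nu_0$. For $\nu_0\le|\nu|\le\frac12$, norm convergence gives $\mathcal Q_\ep(\nu)\ge c$.
\end{proof}

Let $\mathsf P$ be the $L^2$-orthogonal projection onto the complement of $\eta_1'$.

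\begin{proposition}\label{inverse}
For $\eta\in\cB$, the operator $\mathsf P\cF'(\eta):\mathsf PC^{2,1/2}\to\mathsf PC^{1/2}$ between spaces of $L$-periodic functions is invertible. Its inverse has norm at most $C\ep^{-2}$.
\end{proposition}

\begin{proof}
In \eqref{phi}, the maximum principle gives $\|\phi\|_\infty\le C\|\zeta\|_\infty$, and $G''(\psi)=1$ near $S$. By the boundary $C^{1,1/2}$ estimate and \eqref{Fprime}, $\cF'(\eta)$ differs from $-\sigma(1+\eta'^2)^{-3/2}\partial_x^2$ by an operator that is uniformly bounded from $C^{1,1/2}$ to $C^{1/2}$. Hence $\mathsf P\cF'(\eta)$ is Fredholm of index zero, and interpolation gives
\begin{equation}\label{schauder}
\|\zeta\|_{C^{2,1/2}}\le C\bigl(\|\cF'(\eta)\zeta\|_{C^{1/2}}+\|\zeta\|_\infty\bigr).
\end{equation}

Suppose that $\mathsf P\zeta=\zeta$ and $\mathsf P\cF'(\eta)\zeta=f$. By Proposition~\ref{positive}(i) and \eqref{emb},
\[
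c\|\zeta\|_*^2\le\|f\|_\infty\|\zeta\|_\infty\le C\ep^{-1}\|f\|_\infty\|\zeta\|_* .
\]
Thus $\|\zeta\|_\infty\le C\ep^{-2}\|f\|_\infty$. Also $\cF'(\eta)\zeta=f+s\eta_1'$ for some $s$. Pairing with $\eta_1'$ and using the symmetry of $\cF'(\eta)$ gives $|s|\le C\|\zeta\|_\infty$. The result follows from \eqref{schauder}.
\end{proof}

\section{Existence of solutions}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $0\le s\le1$, we solve
\[
\mathsf P\cF(\eta(s))=(1-s)\,\mathsf P\cF(\bar\eta),\qquad \eta(s)\in\bar\eta+\mathsf PC^{2,1/2},\qquad\eta(0)=\bar\eta .
\]
As long as $\eta(s)$ lies in the interior of $\cB$, the implicit function theorem continues the solution. By Propositions~\ref{approx} and \ref{inverse},
\[
\|\partial_s\eta\|_{C^{2,1/2}}\le C\ep^{-2}\ep^{21/4}=C\ep^{13/4}.
\]
Since $\|\bar\eta-a\eta_1\|_{C^{2,1/2}}\le C\ep^{7/2}$, the path never reaches the boundary of $\cB$. Its endpoint $\eta_*=\eta(1)$ satisfies
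\begin{equation}\label{close}
\|\eta_*-a\eta_1\|_{C^{2,1/2}}\le C\ep^{13/4},\qquad \cF(\eta_*)=s_*\eta_1'
\end{equation}
for some $s_*\in\R$.

If $\eta_*\in C^{k,1/2}$, then $|\nabla\psi|^2\in C^{k-1,1/2}$, and the equation in \eqref{close} gives $\eta_*\in C^{k+1,1/2}$. So $\eta_*$ is smooth. Translation invariance of $J$ gives $\int_0^L\cF(\eta_*)\eta_*'=0$, while $\int_0^L\eta_1'\eta_*'>0$ by \eqref{close}. Hence $s_*=0$. Proposition~\ref{positive}(ii) now yields \eqref{bloch}.

It remains to prove asymmetry. Let $z_l$ be the Fourier coefficients of $\eta_*$. By \eqref{eta1} and \eqref{close}, $z_n$ and $z_{n+1}$ are nonzero and have argument $-\frac\pi2+O(\ep^{3/2})$. Since $n$ and $n+1$ are coprime, the minimal period is $L$. The number
\[
z_n^{\,n+1}\,\overline{z_{n+1}}^{\,n}
\]
is unchanged by translations of $\eta_*$, and it is real for an even function. But its argument is $-\frac\pi2+O(n\ep^{3/2})=-\frac\pi2+O(\ep^{1/2})$. So no translate of $\eta_*$ is even.
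\end{proof}

\section{Stability of solutions}

We now fix $L$ and the wave $h_*=d+\eta_*$ of Theorem~\ref{th2}, with $L\ge1$ and $|h_*'|\le\frac12$. From here on, integrals and norms are taken over one period $T=ML$ and are not normalized. Constants may depend on the wave, but not on $M$. We write $Q$ for the second variation at $\eta_*$ on the period $T$, and $J_*$ for the value of \eqref{J} at the wave.

\begin{lemma}\label{synth}
For every real $T$-periodic $w\in H^1$, there is a real smooth $T$-periodic $\tau_1$ such that
\[
Q(w)\ge c\bigl(\|\tau_1'\|_{H^2}^2+\|w+\tau_1h_*'\|_{H^1}^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $w=\sum_\mu e^{i\mu x}w_\mu$, where the $w_\mu$ are $L$-periodic and $\mu$ runs over $\frac{2\pi}T\Z\cap(-\frac\pi L,\frac\pi L]$. This decomposition diagonalizes $Q$ and the Sobolev norms. Let $z_\mu$ be given by \eqref{bloch} for $w_\mu$. Take $\tau_1=-\operatorname{Re}\sum_\mu z_\mu e^{i\mu x}$ and sum the inequalities \eqref{bloch}.
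\end{proof}

\subsection{The conserved functional}

Let $G^*$ be the Legendre transform of $G$, and set
\[
H(S,\uu)=\sigma|S|+\int_\Omega\Bigl(\tfrac12|\uu|^2+gy-R+G^*(\omega)-\psi_S\omega\Bigr)+(\psi_B-\psi_S)\int_0^Tu_1(x,0)\,dx .
\]
Smooth solutions of \eqref{euler} conserve the energy, the area, the integrals of functions of $\omega$, and the circulation along the bottom. So they conserve $H$.

For admissible $\varphi$, integration by parts gives
\[
\int_\Omega\uu\cdot\nabla^\perp\varphi=-\int_\Omega\omega(\varphi-\psi_S)-(\psi_B-\psi_S)\int_0^Tu_1(x,0)\,dx .
\]
Hence
\begin{equation}\label{split}
H=\cJ(\Omega,\varphi)+\mathcal K,\qquad
\mathcal K=\int_\Omega\Bigl(\tfrac12|\uu-\nabla^\perp\varphi|^2+G^*(\omega)-\omega\varphi+G(\varphi)\Bigr).
\end{equation}
In particular, $H=J_*$ at the wave. Since $\frac23\le(G^*)''\le2$,
\begin{equation}\label{K}
\mathcal K\simeq\|\uu-\nabla^\perp\varphi\|_{L^2}^2+\|\omega-G'(\varphi)\|_{L^2}^2 .
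\end{equation}

\begin{lemma}\label{graph}
Let $\tau$ be a phase and $\zeta$ a $T$-periodic Lipschitz function. Suppose that $\|\tau'\|_{H^2}+\|\zeta\|_{H^1}\le r$ and $\|\zeta'\|_\infty\le\lambda$, with $r$ and $\lambda$ small. Let $\tilde\Omega$ be the region below the curve $(X+\tau(X),\,h_*(X)+\zeta(X))$, and put $w=\zeta-\tau h_*'$. Then $Q(w)\le Cr^2$, and there is an admissible $\varphi$ on $\tilde\Omega$ with
\begin{gather*}
\bigl|\cJ(\tilde\Omega,\varphi)-J_*-\tfrac12Q(w)\bigr|\le C(\lambda+r)r^2,\\
\|\varphi-\psi_\tau\|_{L^2}+\|\nabla^\perp\varphi-\uu_\tau\|_{L^2}\le Cr .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\mathsf h=h_*+\zeta$ and $\mathsf j=1+\tau'$. Write $\varphi(X+\tau(X),s\mathsf h(X))=\Psi(X,s)$ for $0<s<1$. Then
\begin{align*}
\cJ={}&\int\Bigl(\sigma\sqrt{\mathsf j^2+\mathsf h'^2}+\mathsf j\bigl(\tfrac12g\mathsf h^2-R\mathsf h\bigr)\Bigr)dX\\
&-\iint\Bigl(\frac{\mathsf h}{2\mathsf j}\Bigl(\Psi_X-\frac{s\mathsf h'}{\mathsf h}\Psi_s\Bigr)^2+\frac{\mathsf j}{2\mathsf h}\Psi_s^2+\mathsf j\mathsf hG(\Psi)\Bigr)dX\,ds .
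\end{align*}
This involves $\tau$ only through $\tau'$. Let $\Psi_*$ correspond to the wave, and expand in $(\tau',\zeta,\Phi)$, where $\Phi=\Psi-\Psi_*$ vanishes at $s=0,1$. The second variation is uniformly concave in $\Phi$. Choose $\Phi$ to be its maximizer, so that $\|\Phi\|_{H^1}\le Cr$.

For smooth data $(t\tau,t\zeta)$, the maximum of $\cJ$ over $\Psi$ is the value of $J$ at a graph of the form $h_*+tw+O(t^2)$. Since $\cF(\eta_*)=0$, the first variation vanishes and the maximized second variation equals $Q(w)$. By density, the same holds for the present data. In particular $Q(w)\le Cr^2$.

The integrand is quadratic in $\nabla\Psi$, its coefficients are smooth in $(\tau',\zeta,\zeta')$, and $G''$ and $G'''$ are bounded. The Taylor remainder is therefore at most
\[
C\|(\tau',\zeta,\zeta')\|_{L^\infty}\bigl(r^2+\|\Phi\|_{H^1}^2\bigr)+C\|\Phi\|_{L^3}^3\le C(\lambda+r)r^2 .
\]
The last assertion follows from the chain rule.
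\end{proof}

\subsection{Local minimality}

\begin{proposition}\label{minimal}
There is $\delta_1>0$, independent of $M$, such that every state with $\cE(S,\uu)\le\delta_1$ satisfies
\[
c\,\cE(S,\uu)\le H(S,\uu)-J_*\le C\,\cE(S,\uu).
\]
\end{proposition}

\begin{proof}
Let $N$ be large and $\lambda_0$ small; both are fixed at the end. The constant $C'$ may depend on them, while $c$ and $C$ do not.

\emph{Step 1.} Let $\tau$ be any phase for which $r^2=\cE_\tau(S)$ is small. Lemma~\ref{trunc} gives a graph $\tilde S$ with height $\tilde h=h_\tau+z_0$ and region $\tilde\Omega\subset\Omega$. Apply Lemma~\ref{graph} with $\zeta(X)=z_0(X+\tau(X))$, and extend $\varphi$ by the constant $\psi_S$ to $\Omega\setminus\tilde\Omega$. Put $\ell=|S|-|\tilde S|$. By \eqref{split} and \eqref{t1},
\begin{gather}
H-J_*=\mathcal K+\tfrac12Q(w)+\sigma\ell+O\bigl(C\lambda_0r^2+C'r^3\bigr),\label{Hexp}\\
\|\nabla^\perp\varphi-\uu_\tau\|_{L^2(\Omega)}+\|G'(\varphi)-\omega_\tau\|_{L^2(\Omega)}\le Cr .\label{test}
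\end{gather}
By \eqref{t2}, $\ell\le Cr^2$. Taking $\tau$ nearly optimal in \eqref{dist} and using \eqref{K}, we obtain the upper bound.

\emph{Step 2.} Now let $\tau$ minimize $\cE_\tau(S)$. A minimizer exists by weak compactness, because $\tau$ matters only modulo $T$. Let $\tau_1$ be given by Lemma~\ref{synth}, and put $\tau_2=\tau_1-\tau$. Since $Q(w)\le Cr^2$, the function $\tau_1$ is a phase, and
\[
\|\tau_2'\|_{H^2}\le Cr,\qquad\|\tau_2h_*'\|_{L^2}=\|(w+\tau_1h_*')-\zeta\|_{L^2}\le Cr .
\]
As $h_*'\not\equiv0$, Poincar\'e's inequality on each interval of length $L$ gives $\|\tau_2\|_{H^1}\le Cr$.

Define $\rho(X)$ by $X+\tau(X)=X+\rho+\tau_1(X+\rho)$. Then
\[
\rho+\tau_2=\tau_1(X)-\tau_1(X+\rho).
\]
Since $|\tau_1'|+|\tau_1''|\le Cr$, it follows that $\rho=-\tau_2+O(r^2)$ in $H^1$. Therefore, in $H^1$,
\[
(\tilde h-h_{\tau_1})(X+\tau(X))=h_*(X)+\zeta(X)-h_*(X+\rho)=w+\tau_1h_*'+O(r^2).
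\]
By Lemma~\ref{synth}, $\cE_{\tau_1}(\tilde S)\le CQ(w)+Cr^4$.

We pass from $\tilde S$ back to $S$. For the term with the normals, use \eqref{calib} with the phase $\tau_1$. For the term with the heights, use \eqref{t1} and the bound $|y-h_{\tau_1}|\le Cr$ on $S$. The minimality of $\tau$ then gives
\begin{equation}\label{key}
r^2\le\cE_{\tau_1}(S)\le CQ(w)+2\ell+C'r^3 .
\end{equation}

We have $Q(w)\ge0$, and $\ell+Cr^2/N+C'r^3\ge0$ by \eqref{t2}. Combining these with \eqref{key} and \eqref{Hexp}, we obtain
\[
H-J_*\ge\mathcal K+\bigl(c-C/N-C\lambda_0-C'r\bigr)r^2 .
\]
Fix $N$ large, then $\lambda_0$ small, and then $\delta_1$ small. Then $H-J_*\ge\mathcal K+cr^2/2$. By \eqref{K} and \eqref{test}, $\cE(S,\uu)\le C(\mathcal K+r^2)$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Theorem~\ref{th2}.

Write $\cE(t)=\cE(S(t),\uu(t))$. Along a smooth solution, the expressions in \eqref{dist} with $\|\tau'\|_{H^2}\le1$ are locally equicontinuous in $t$. So $\min(\cE(t),1)$ is continuous. While $\cE(t)\le\delta_1$, Proposition~\ref{minimal} and the conservation of $H$ give $\cE(t)\le C\cE(0)$. We may assume that $\delta_1<1$ and $C\ge1$. If $C\delta_0<\delta_1$, the value $\delta_1$ is never reached. This proves (ii).

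By (i) and compactness,
\[
\min_{x_0}\max_{|x|\le L}|h_*(x_0+x)-h_*(x_0-x)|>0 .
\]
By (ii) and \eqref{sup}, on every interval of length $2L$ the curve $S(t)$ lies within vertical distance $C\sqrt{\delta_0}$ of a translate of the graph of $h_*$. Also, $S(t)$ meets every vertical line. For small $\delta_0$, it therefore has no vertical axis of reflection. This proves (iii).
\end{proof}

\appendix

\section{The limiting quadratic form}

We choose $K$ in \eqref{G} so that $K_0=30\Lambda_0$ in \eqref{q}.

\begin{lemma}\label{envelope}
Let $|\nu|\le\frac12$, and let $\alpha,\beta\in H^1_{\rm loc}$ be multiplied by $e^{2\pi i\nu}$ under $\xi\mapsto\xi+2\pi$. Then
\[
q(\alpha,\beta)\ge\frac{\Lambda_0}{32\pi}\int_{-\pi}^\pi\bigl(|\alpha|^2+|\alpha'|^2+|\beta'|^2\bigr)\ge c\nu^2\|(\alpha,\beta)\|_{H^1}^2 .
\]
For $\nu=0$, the form vanishes exactly when $\alpha=0$ and $\beta$ is constant.
\end{lemma}

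\begin{proof}
We have $A''+\frac14A=0$ and $\operatorname{Im}(\bar AA')=-\frac38$. Integration by parts gives
\[
\int\Bigl(|(Af)'|^2-\tfrac14|Af|^2\Bigr)=\int\Bigl(|A|^2|f'|^2-\tfrac34\operatorname{Im}(\bar ff')\Bigr).
\]
For $\bar A$, the last term has the opposite sign. Taking $f=\alpha\pm i\beta$ and adding, we find
\[
q=\frac{\Lambda_0}{4\pi}\int_{-\pi}^\pi\Bigl(|A|^2\bigl(|\alpha'|^2+|\beta'|^2\bigr)-\tfrac32\operatorname{Re}(\bar\alpha\beta')+60\cdot1_I|A|^{3/2}|\alpha|^2\Bigr).
\]
Now $|A|\ge\frac12$ and $\frac32|\alpha||\beta'|\le\frac18|\beta'|^2+\frac92|\alpha|^2$. So the integrand is at least
\[
\tfrac14|\alpha'|^2+\tfrac18|\beta'|^2-\tfrac92|\alpha|^2+20\cdot1_I|\alpha|^2 .
\]

The complement of $I$ consists of four intervals of length $\frac1{10}$. Comparing each with the adjacent interval of the same length in $I$ gives
\[
\int_{-\pi}^\pi|\alpha|^2\le3\int_I|\alpha|^2+\frac1{50}\int_{-\pi}^\pi|\alpha'|^2 .
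\]
Five times this inequality yields the first bound. The second follows from $\int|\beta'|^2\ge\nu^2\int|\beta|^2$. The last assertion is then clear.
\end{proof}

\section{Approximation of the free surface by a graph}

We use Lipschitz truncation by the maximal function, as in \cite{AF}. For a phase $\tau$, write $e_\tau(S)=\int_S|\nn-\nn_\tau|^2\,ds$. Extend $\nn_\tau$ independently of $y$. If $\tilde S$ is a Lipschitz graph with $\tilde\Omega\subset\Omega$, the divergence theorem gives
\begin{equation}\label{calib}
e_\tau(S)-e_\tau(\tilde S)=2\bigl(|S|-|\tilde S|\bigr)-2\int_{\Omega\setminus\tilde\Omega}\operatorname{div}\nn_\tau .
\end{equation}
Here $|\operatorname{div}\nn_\tau|\le C$ whenever $\|\tau'\|_{H^2}\le1$.

\begin{lemma}\label{trunc}
Let $N\in\mathbb N$ and $0<\lambda_0\le\frac12$. Suppose that $r^2=\cE_\tau(S)$ is small in terms of $N$ and $\lambda_0$. Then
\begin{equation}\label{sup}
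\sup_S|y-h_\tau(x)|\le Cr .
\end{equation}
Moreover, there is a $T$-periodic $z_0$ with $\|z_0'\|_\infty\le\lambda_0$ and $\|z_0\|_{H^1}\le Cr$ such that the graph $\tilde S$ of $h_\tau+z_0$ satisfies $\tilde\Omega\subset\Omega$ and
\begin{gather}
|S\setminus\tilde S|\le C'r^2,\qquad|\Omega\setminus\tilde\Omega|\le C'r^3,\label{t1}\\
-Cr^2/N-C'r^3\le|S|-|\tilde S|\le Cr^2 .\label{t2}
\end{gather}
Only $C'$ depends on $N$ and $\lambda_0$. No constant depends on $M$.
\end{lemma}

\begin{proof}
Parametrize $S$ by arclength $s\in\R$, from left to right. Put $z(s)=y(s)-h_\tau(x(s))$ and $f=|\nn-\nn_\tau|$. Since $|h_\tau'|\le1$,
\[
|z'|\le2f,\qquad x'\ge2^{-1/2}-f .
\]
Sobolev's inequality in $s$ gives \eqref{sup}.

Let $f^*$ be the uncentered Hardy--Littlewood maximal function of $f$. Over one period, $\int(f^*)^2\le C\int f^2\le Cr^2$. For $\lambda_i=2^{-i}\lambda_0$, this implies
\[
\sum_{i=1}^N\lambda_i^2\,|\{f^*>\lambda_i/4\}|\le Cr^2 .
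\]
So one of these numbers, which we call $\lambda$, satisfies
\begin{equation}\label{bad}
\lambda^2|Z|\le Cr^2/N,\qquad Z=\{f^*>\lambda/4\}.
\end{equation}
For $s\notin Z$ and every $s'\in\R$, we have
\begin{equation}\label{cone}
|x(s')-x(s)|\ge\tfrac12|s'-s|,\qquad|z(s')-z(s)|\le\lambda|x(s')-x(s)| .
\end{equation}

Define
\[
z_0(x)=\inf_{s\in\R}\bigl(z(s)+\lambda|x-x(s)|\bigr).
\]
Then $z_0$ is $\lambda$-Lipschitz and $|z_0|\le Cr$. The curve $S$ lies on or above $\tilde S$, so $\tilde\Omega\subset\Omega$. By \eqref{cone}, for $s\notin Z$ the vertical line through $x(s)$ meets $S$ exactly once, and that point lies on $\tilde S$. The remaining vertical lines have abscissas in a set of measure at most $|Z|$. With \eqref{sup} and \eqref{bad}, this proves \eqref{t1}.

At almost every abscissa $x(s)$ with $s\notin Z$, the two curves have the same tangent. Elsewhere $|z_0'|\le\lambda$. Hence
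\[
e_\tau(\tilde S)\le e_\tau(S)+C\lambda^2|Z|\le e_\tau(S)+Cr^2/N .
\]
Now \eqref{t2} follows from \eqref{calib} and \eqref{t1}. Finally,
\[
\int|z_0'|^2\le Ce_\tau(\tilde S)\le Cr^2,\qquad\int z_0^2\le r^2+Cr^2|Z|\le Cr^2 .\qedhere
\]
\end{proof}

\end{document}
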